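# Fluctuation theory for Markov random walks with Harris recurrent driving chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M_n,S_n)_{n\ge0}$ be a Markov random walk whose driving chain is positive Harris recurrent on a general state space. We give necessary and sufficient conditions for $S_n\to\infty$, for the convergence of $\sum_n n^{\alpha-1}\mathbb P(S_n\le x)$, $\alpha\ge 0$, and for finite $\alpha$-th moments of the minimum, of the last exit time from a half-line and of the number of visits to it. Alsmeyer and Buckmann obtained such criteria for countable state spaces, most of them assuming that return times have a moment of order $1+\alpha$. We need no extra assumption on cycle lengths if $\alpha\le1$. If $\alpha>1$ we need a moment of order $\alpha$, and this cannot be weakened. We also prove that their sufficient condition for the number of visits is necessary when $0<\alpha<1$.

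**AMS subject classifications:** 60K15 (60J05, 60G50, 60G40)

**Keywords:** Markov random walk, Harris chain, regeneration, positive divergence, Spitzer series, last exit time, number of visits

## 1 Introduction

For a random walk with iid increments, an integral test decides whether it drifts to $+\infty$, even when the mean is undefined (Spitzer [17], Erickson [5]). Kesten and Maller [8] showed that similar tests govern the moments of $\min_{n\ge0}S_n$ and of
$$\rho(x):=\sup\{n\ge0:S_n\le x\},\qquad N(x):=\sum_{n\ge1}\mathbf 1_{\{S_n\le x\}},$$
where $\sup\emptyset:=0$.

We study these questions for a *Markov random walk* (MRW). Thus $S_n=X_1+\dots+X_n$, and the conditional law of $(M_{n+1},X_{n+1})$ given the past is a fixed kernel evaluated at $M_n$. The *driving chain* $(M_n)_{n\ge0}$ takes values in a space $\mathcal S$ with countably generated $\sigma$-field. It is assumed to be positive Harris recurrent, possibly periodic, with stationary law $\pi$. We write $\mathbb P_s$ and $\mathbb P_\mu$ for initial state $s$ and initial law $\mu$, and put
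$$\Sigma_\alpha(s,x):=\sum_{n\ge1}n^{\alpha-1}\,\mathbb P_s(S_n\le x),\qquad\alpha\ge0 .$$

The closest earlier work is that of Alsmeyer and Buckmann [1]. For countable $\mathcal S$, they cut the path at the returns to a state $i$ and state criteria in terms of one cycle, of length $\tau(i)$. Three questions remain open there.

1. *The state space.* The Harris case is raised in the introduction of [1]. The obstacle is that regeneration produces only 1-dependent cycle sums, to which [5, 8, 17] do not apply.
2. *The cycle length.* The criteria for $\rho$, $N$ and $\Sigma_\alpha$ assume $\mathbb E_i\tau(i)^{1+\alpha}<\infty$, or $\mathbb E_i\tau(i)\log\tau(i)<\infty$ if $\alpha=0$.
3. *The number of visits.* For $0<\alpha<1$, the condition given for $\mathbb E_iN(x)^\alpha<\infty$ is only shown to be sufficient.

We settle all three. For the first, we show that regeneration can always be arranged so that the steps linking consecutive cycles are bounded. The cycle sums are then bounded perturbations of iid variables. For the second, some of the criteria have to change, because it now matters *when* within a cycle the walk is low. The answers to the second and third questions are new for countable $\mathcal S$ too. We do not treat null recurrent chains, and we give no criterion for moments of first passage times.

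The cycle functionals $D$ and $\mathbb V^\alpha$ used below come from [1]. Alsmeyer, Iksanov and Meiners [2] give related criteria for perturbed random walks, where cycle lengths play no role. They also treat moments of order at least one of shot-noise sums like those in our Lemma 8.1. On general state spaces, iid cycle sums can be obtained under an additional minorization involving the increments, see Ney and Nummelin [13]. Kyprianou, Rivero, Şengül and Yang [10, Sect. 2.3] derive the fluctuation trichotomy under a Harris-type condition of this kind. Laws of large numbers are given in [9]. We assume no such condition.

The paper is organized as follows. Section 2 recalls the iid results, Section 3 constructs the regeneration, and Section 4 deals with degenerate walks. The main results are stated in Section 5. They are proved in Section 8, after preparations in Sections 6 and 7. Section 9 contains counterexamples, and the Appendix two technical lemmata.

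## 2 Ordinary random walks

We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ if it holds in both directions. The constants may depend on the model and on fixed parameters, but not on running variables such as $n,k,y$.

For a random variable $\eta$ with $\mathbb P(\eta>0)>0$, put
$$J_\eta(y):=\frac{y}{\mathbb E(\eta^+\wedge y)}\quad(y>0),\qquad J_\eta(y):=1\quad(y\le0).$$
Then $J_\eta\ge1$ is nondecreasing, and $J_\eta(y)/y$ is nonincreasing on $(0,\infty)$. Hence $J_\eta$ is subadditive on $[0,\infty)$, and $J_\eta(ay+d)\asymp J_\eta(y)$ on $\mathbb R$ for fixed $a>0$, $d\in\mathbb R$. We use these facts without further mention. For $\alpha\ge0$, consider the conditions

- **(P)** $\ \mathbb E\eta^+=\infty$, or $\mathbb E\eta^-<\mathbb E\eta^+<\infty$;
- **(E$_\alpha$)** $\ $ (P) holds and $\mathbb EJ_\eta(\eta^-)^{1+\alpha}<\infty$.

Let $(U_n)_{n\ge0}$ be a zero-delayed random walk with iid increments distributed as $\eta$.

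**Theorem 2.1** ([17, Thm. 4.1], [5, Cor. 1]; see also [8]). *The following are equivalent: $U_n\to\infty$ a.s.; $\eta$ satisfies (E$_0$); $\sum_n n^{-1}\mathbb P(U_n\le0)<\infty$; the first strictly ascending ladder epoch has finite mean.*

**Theorem 2.2** ([8, Thm. 2.1 and Prop. 4.1]). *Let $U_n\to\infty$ a.s. and $\alpha>0$.*

(a) *$\#\{n\ge1:U_n\le0\}$ has a finite moment of order $\alpha$ iff $\eta$ satisfies (E$_\alpha$).*

(b) *$\mathbb E|\min_{n\ge0} U_n|^\alpha<\infty$ iff $\mathbb E(\eta^-)^\alpha J_\eta(\eta^-)<\infty$.*

**Remark 2.3.** Suppose that $\eta$ and $\eta'$ satisfy (P), and that $\eta'-(a\eta^+-\eta^-)$ is bounded for some $a>0$. Since $1\wedge y\lesssim\mathbb E(\eta^+\wedge y)$, and likewise for $\eta'$, we have $J_\eta\asymp J_{\eta'}$. So (E$_\alpha$) holds for both variables or for neither.

**Remark 2.4.** In [1], the place of (P) is taken by the positivity of $\mathbb E(\eta^+\wedge y)-\mathbb E(\eta^-\wedge y)$ for large $y$. For integrable $\eta$ this must be read as $\mathbb E\eta>0$, as is done in [1, Rem. 3.2]. Indeed, if $1-\eta$ is standard exponential, the difference is positive for $y\ge1$, but the walk oscillates.

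## 3 Preliminaries

Adjoin iid uniform variables $\omega_1,\omega_2,\dots$ on $(0,1)$, independent of the MRW. Let $\mathcal F_n$ be generated by $M_0$ and $(M_k,X_k,\omega_k)_{1\le k\le n}$, and let $\theta_n$ be the shift by $n$ steps.

**Definition 3.1.** A stopping time $\tau$ is *admissible* if there are $m\in\mathbb N_0$, $c\ge0$ and a law $\nu$ on $\mathcal S$ such that:

- (R1) under every $\mathbb P_s$, a.s., $m<\tau<\infty$ and $\sum_{\tau-m<k\le\tau}|X_k|\le c$;
- (R2) under every $\mathbb P_s$, $M_\tau$ has law $\nu$ and is independent of $(\tau,(M_k,S_k)_{k\le\tau-m})$;
- (R3) $\mathbb E_\nu\tau<\infty$.

In the setting of [1], $\tau(i)$ is admissible with $m=c=0$ and $\nu=\delta_i$.

Given an admissible $\tau$, write $\mathbb P=\mathbb P_\nu$ and $\mathbb E=\mathbb E_\nu$. Put $\tau_0:=0$, $\tau_n:=\tau_{n-1}+\tau\circ\theta_{\tau_{n-1}}$ and $\chi_n:=\tau_n-\tau_{n-1}$. Further, let
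$$S_{n,k}:=S_{\tau_{n-1}+k}-S_{\tau_{n-1}},\qquad Y_n:=S_{n,\chi_n},\qquad D_n:=\max_{1\le k\le\chi_n}S_{n,k}^-,$$
$$Z_n:=M_{\tau_n},\qquad W_n:=S_{\tau_n},\qquad W_n^\circ:=S_{\tau_n-m},\qquad W_0^\circ:=0 .$$
The $n$th *cycle* is $(M_{\tau_{n-1}+k},S_{n,k})_{0\le k\le\chi_n}$. We drop the cycle index when it equals 1.

Let $\mathcal G_0$ be trivial, and let $\mathcal G_n$ be generated by $\tau_1,\dots,\tau_n$ and $(M_k,S_k)_{k\le\tau_n-m}$. By (R2) and the strong Markov property, for $n\ge1$ and any initial law,
$$\text{the process after }\tau_n\text{ is independent of }\mathcal G_n\text{ and has law }\mathbb P_\nu.\tag{3.1}$$
The first $n-1$ cycles are $\mathcal G_n$-measurable. Hence, under $\mathbb P$, the cycles are stationary and 1-dependent, and $Z_0,Z_1,\dots$ are iid. None of this uses (R3).

We *freeze* each cycle during its last $m$ steps by setting
$$\tilde S_{n,k}:=S_{n,k\wedge(\chi_n-m)},\qquad \xi_n:=(\tilde S_{n,k})_{1\le k\le\chi_n}.$$
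A tilde, as in $\tilde Y_n$ or $\tilde D_n$, indicates that a functional is computed from $\xi_n$. The variable $\xi_n$ is $\mathcal G_n$-measurable and independent of $\mathcal G_{n-1}$. So the $\xi_n$ are iid under $\mathbb P$. Moreover $|S_{n,k}-\tilde S_{n,k}|\le c$ and $|W_n-W_n^\circ|\le c$. Put
$$b:=\mathbb E(Y-\tilde Y),\qquad B_n:=\sum_{k=1}^n(Y_k-\tilde Y_k-b).$$
Hoeffding's inequality, applied to even and odd indices separately, gives $\gamma>0$ with
$$\mathbb P(|B_n|\ge t)\le4e^{-\gamma t^2/n},\qquad t>0.\tag{3.2}$$
This remains true if any fixed set of summands is deleted from $B_n$.

It remains to show that admissible times exist. Write $\pi_C:=\pi(\cdot\cap C)/\pi(C)$.

**Definition 3.2.** A set $C$ with $\pi(C)>0$ is an *anchor* if there are $m\in\mathbb N$, $c\ge0$ and $\beta>0$ such that
$$\mathbb P_s\big(M_m\in\cdot\,,\ |X_1|+\dots+|X_m|\le c\big)\ge\beta\,\pi_C\qquad\text{for all }s\in C.\tag{3.3}$$

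**Proposition 3.3.** *Anchors exist, and every anchor $C$ yields an admissible time with $\nu=\pi_C$.*

The proof adapts the density argument for small sets [11, Sect. 5.2] and the splitting of Athreya and Ney [3] and Nummelin [14]. The coin is tossed after the transition, as in [12].

*Proof.* By [11, Thm. 5.2.1], there are a set $C_0$ with $\pi(C_0)>0$, an integer $m_0$ and $\beta_0>0$ such that $\mathbb P_s(M_{m_0}\in\cdot)\ge\beta_0\nu_0$ for $s\in C_0$, where $\nu_0:=\pi_{C_0}$. For $j\in\mathbb N$, let $p_j(s,t)$ be a jointly measurable $\nu_0$-density of the absolutely continuous part of $\mathbb P_s(M_{m_0}\in dt,\sum_{k\le m_0}|X_k|\le j)$.

For each $s\in C_0$, $p_j(s,\cdot)$ increases $\nu_0$-a.e. to a limit that is at least $\beta_0$. So $G_j:=\{p_j\ge\beta_0/2\}$ satisfies $\nu_0^{\otimes2}(G_j)\to1$. For large $j$, the set
$$C:=\big\{s\in C_0:\ \nu_0\{u:(s,u)\in G_j\}\ge\tfrac34,\ \ \nu_0\{u:(u,s)\in G_j\}\ge\tfrac34\big\}$$
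therefore has positive measure. For $s,t\in C$ we have $\int p_j(s,u)p_j(u,t)\,\nu_0(du)\ge\beta_0^2/8$. This gives (3.3) with $m=2m_0$ and $c=2j$.

Now let $C$ be any anchor and $\nu=\pi_C$. Let $r(s,t)\in[0,1]$ be a jointly measurable density of $\beta\nu(dt)$ with respect to the left side of (3.3). Say that a *trial* at a time $n$ with $M_n\in C$ *succeeds* if
$$|X_{n+1}|+\dots+|X_{n+m}|\le c\quad\text{and}\quad\omega_{n+m}\le r(M_n,M_{n+m}).$$
Given $\mathcal F_n$, success with $M_{n+m}\in A$ has probability $\beta\nu(A)$.

Let $T=T_1<T_2<\dots$ be the times $n\ge1$ with $M_n\in C$, and $T_0:=0$. Make the first trial at time $T$. After a failed trial at time $n$, make the next one at the first visit to $C$ at or after $n+m$. Let $\tau$ be $m$ plus the time of the first successful trial. Then (R1) and (R2) hold. Moreover $\tau=T_\kappa$ for an index $\kappa$ with $\mathbb E\kappa\le1+m/\beta$.

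The *excursions* $e_j:=(M_k,S_k-S_{T_{j-1}})_{T_{j-1}\le k\le T_j}$, with time restarted at 0, are stationary under $\mathbb P_{\pi_C}$, and $\mathbb ET=1/\pi(C)$ [11, Sect. 10.4]. For bounded $\phi\ge0$, the strong law for the cycles gives $n^{-1}\sum_{j\le n}\phi(e_j)\to\mathbb E\sum_{j\le\kappa}\phi(e_j)/\mathbb E\kappa$ a.s. Taking expectations, we get
$$\mathbb E\sum_{j\le\kappa}\phi(e_j)=\mathbb E\kappa\cdot\mathbb E\phi(e_1).\tag{3.4}$$
This extends to all measurable $\phi\ge0$. In particular $\mathbb E\tau=\mathbb E\kappa/\pi(C)<\infty$. ∎

## 4 Null-homology

As in [1], the MRW is called *null-homologous* if $X_1=g(M_1)-g(M_0)$ $\mathbb P_\pi$-a.s. for some measurable $g:\mathcal S\to\mathbb R$, and *nontrivial* otherwise.

**Proposition 4.1.** *If the MRW is nontrivial, then $|W_n|\to\infty$ in $\mathbb P$-probability.*

*Proof.* The sequence $(Z_{2n},W_{2n})$ is a MRW. Given $Z_0,Z_2,Z_4,\dots$, its increments are independent with laws $K(Z_{2n-2},Z_{2n},\cdot)$ for a kernel $K$.

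Suppose first that $K(Z_0,Z_2,\cdot)$ is nondegenerate with positive probability. Then for some $r>0$, a.s. infinitely many of these laws give mass at most $1-r$ to every interval of length $r$. By the Kolmogorov–Rogozin inequality [15, Ch. III], an independent sum containing $l$ such terms gives mass $O((lr)^{-1/2})$ to every such interval. Thus $|W_{2n}|\to\infty$ in probability. Odd indices follow because the $Y_n$ are identically distributed.

Otherwise $W_2=F(Z_0,Z_2)$ a.s. for some $F$. Given $(Z_0,Z_1,Z_2)$, the variables $Y_1,Y_2$ are independent with constant sum. So $Y_n=\phi(Z_{n-1},Z_n)$ for some $\phi$. Fixing a typical value of $Z_2$ in $\phi(Z_0,Z_1)+\phi(Z_1,Z_2)=F(Z_0,Z_2)$ shows that $Y_1=h_1(Z_0)-h(Z_1)$ for some $h,h_1$. Then $(h_1-h)(Z_1)$ is a function of $(Z_0,Z_2)$, hence a constant $d$, and
$$W_n=nd+h(Z_0)-h(Z_n).$$
The assertion follows if $d\ne0$.

Let $d=0$. Then $S_{\tau_{n-1}+k}-h(M_0)=S_{n,k}-h(Z_{n-1})$ is a function of the $n$th cycle. By the strong law and (R3), the empirical laws of $(S_k-h(M_0))_{k\le n}$ converge a.s. to a deterministic probability law. Hence
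$$\Theta:=\inf\Big\{t:\liminf_{n\to\infty}\frac1n\sum_{k\le n}\mathbf 1_{\{S_k\le t\}}\ge\frac12\Big\}$$
is $\mathbb P$-a.s. equal to $h(M_0)$ plus a finite constant.

Since $\Theta=S_n+\Theta\circ\theta_n$, the variable $\Theta\circ\theta_n$ is a.s. finite and $\mathcal F_n$-measurable. By the Markov property, $\mathbb P_{M_n}(\Theta\in\cdot)$ is a.s. a point mass in $\mathbb R$. As $\pi\ll\sum_n\mathbb P(M_n\in\cdot)$, we get $\Theta=-g(M_0)$ $\mathbb P_\pi$-a.s. for some $g$. So $X_1=g(M_1)-g(M_0)$, contrary to assumption. ∎

## 5 Main results

Fix any admissible $\tau$. Recall that $\mathbb E=\mathbb E_\nu$, $Y=S_\tau$ and $D=\max_{1\le k\le\tau}S_k^-$. Put $J:=J_Y$. From now on, (P) and (E$_\alpha$) refer to $Y$ unless stated otherwise. For $y\in\mathbb R$ let
$$\ell(y):=\#\{1\le k\le\tau:S_k<-y\},\qquad\lambda(y):=\sup\{1\le k\le\tau:S_k<-y\}.$$
If $\alpha>0$ and $\mathbb E\tau^\alpha<\infty$, define finite measures on $(0,\infty)$ by
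$$\mathbb V^\alpha((y,\infty)):=\mathbb E\ell(y)^\alpha,\qquad\mathbb W^\alpha((y,\infty)):=\mathbb E\lambda(y)^\alpha,\qquad y\ge0 .$$
Finally, put
$$\sigma^>(x):=\inf\{n\ge1:S_n>x\},\qquad\Phi_\alpha(k,u):=\int_k^{k+u}t^{\alpha-1}dt .$$

The phrase "for some/almost all $(s,x)$" stands for two statements: "for some $(s,x)\in\mathcal S\times\mathbb R$", and "for $\pi$-almost all $s$ and all $x\in\mathbb R$". Their equivalence is part of each result.

**Theorem 5.1.** *For a nontrivial MRW, consider the following assertions:*

(a) *Positive divergence: $S_n\to\infty$ $\mathbb P_s$-a.s. for some/all $s$.*

(b) *(P) holds and $\mathbb EJ(D)<\infty$.*

(c) *$\Sigma_0(s,x)<\infty$ for some/almost all $(s,x)$.*

(d) *(E$_0$) holds and*
$$\mathbb E\sum_{k=1}^\tau\log\Big(1+\frac{J(S_k^-)}{k}\Big)<\infty .$$

(e) *$\mathbb E_s\sigma^>(x)<\infty$ for $\pi$-almost all $s$ and all $x$.*

*Then* (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c) $\Leftrightarrow$ (d) $\Rightarrow$ (e).

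For countable $\mathcal S$, [1, Thm. 6.1] has (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (e), and [1, Ex. 7.2] shows that neither one-way implication can be reversed. The test for (c) given there, $\int\log J\,d\mathbb V^1<\infty$, requires $\mathbb E\tau\log\tau<\infty$ and can fail otherwise [1, Ex. 11.1]. Test (d) always applies.

In the next three theorems, the hypothesis $\mathbb E\tau^\alpha<\infty$ is automatic for $\alpha\le1$. They correspond to [1, Thms. 6.3–6.5].

**Theorem 5.2.** *Let the MRW be positive divergent, $\alpha>0$ and $\mathbb E\tau^\alpha<\infty$. Then $\mathbb E_s\rho(x)^\alpha<\infty$ for some/almost all $(s,x)$ iff*
$$\mathbb EJ(D)^{1+\alpha}<\infty\quad\text{and}\quad\int J\,d\mathbb W^\alpha<\infty .$$

**Theorem 5.3.** *Let the MRW be nontrivial, $\alpha\ge0$ and $\mathbb E\tau^\alpha<\infty$. Then $\Sigma_\alpha(s,x)<\infty$ for some/almost all $(s,x)$ iff (E$_0$) holds and*
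$$\mathbb E\big[J(Y^-)^2(\tau+J(Y^-))^{\alpha-1}\big]<\infty,\tag{5.1}$$
$$\mathbb E\sum_{k=1}^\tau\Phi_\alpha\big(k,J(S_k^-)\big)<\infty.\tag{5.2}$$

**Theorem 5.4.** *Let the MRW be positive divergent, $\alpha>0$ and $\mathbb E\tau^\alpha<\infty$. Then $\mathbb E_sN(x)^\alpha<\infty$ for some/almost all $(s,x)$ iff*
$$\mathbb EJ(Y^-)^{1+\alpha}<\infty\quad\text{and}\quad\int J\,d\mathbb V^\alpha<\infty .$$

The criterion of [1, Thm. 6.7] for the minimum carries over unchanged.

**Theorem 5.5.** *Let the MRW be positive divergent and $\alpha>0$. Then $\mathbb E_s|\min_{n\ge0}S_n|^\alpha<\infty$ for some/almost all $s$ iff $\mathbb ED^\alpha J(D)<\infty$.*

Under the stronger moment assumption of [1], our criteria reduce to the ones found there. Let $\sigma_{\min}$ be the first $n\ge1$ at which $\min_{k\ge1}S_k$ is attained, and $\sigma^\le(-x):=\inf\{n\ge1:S_n\le-x\}$.

**Corollary 5.6.** *Let $\alpha>0$ and $\mathbb E\tau^{1+\alpha}<\infty$.*

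(i) *For a nontrivial MRW, the criterion of Theorem 5.3 is equivalent to (E$_\alpha$) together with $\int J^\alpha d\mathbb V^1<\infty$.*

(ii) *For a positive divergent MRW, the following are equivalent:*

- (a) *$\mathbb EJ(D)^{1+\alpha}<\infty$.*
- (b) *$\mathbb E_s\rho(x)^\alpha<\infty$ for some/almost all $(s,x)$.*
- (c) *$\mathbb E_s\sigma_{\min}^\alpha<\infty$ for some/almost all $s$.*
- (d) *For some/almost all $s$ there is $x\ge0$ such that $\sigma=\sigma^\le(-x)$ satisfies $\mathbb P_s(\sigma=\infty)>0$ and $\mathbb E_s[\sigma^\alpha;\sigma<\infty]<\infty$.*

The last result removes the splitting from the statements.

**Theorem 5.7.** *Let $C$ be any anchor and $T$ the first return time to $C$. Theorems 5.1 and 5.5 remain true if all criteria are formed with $(T,\pi_C)$ in place of $(\tau,\nu)$. If $\mathbb E_{\pi_C}T^{1+\alpha}<\infty$, the same holds for Theorem 5.4 and Corollary 5.6.*

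In the setting of [1], every singleton is an anchor. If $\mathcal S$ itself is an anchor, as for a finite irreducible aperiodic chain, then $T=1$ and the criteria involve only $\mathbb P_\pi(X_1\in\cdot)$.

## 6 Solidarity results

The first lemma reduces our task to proving the criteria under $\mathbb P=\mathbb P_\nu$, for some/all $x\in\mathbb R$.

**Lemma 6.1.** *Let $\Gamma(x)$ be one of $\rho(x)^\alpha$, $N(x)^\alpha$, $\sum_nn^{\alpha-1}\mathbf 1_{\{S_n\le x\}}$ and $((x-\min_nS_n)^+)^\alpha$.*

(a) *If $\mathbb E_s\Gamma(x)<\infty$ for some $(s,x)$, then $\mathbb E\Gamma(x')<\infty$ for some $x'\le0$.*

(b) *If $\mathbb E\Gamma(x)<\infty$ for all $x$, then $\mathbb E_s\Gamma(x)<\infty$ for $\pi$-almost all $s$ and all $x$. This also holds for $\Gamma=\sigma^>$.*

*Proof.* Each $\Gamma$ is nondecreasing in $x$. There are constants $K_n$ with $\Gamma(x)\circ\theta_n\le K_n\Gamma(x+a)$ on $\{S_n\le a\}$. For $\Gamma=\sigma^>$ and $x\ge0$, this holds on $\{\max_{k\le n}S_k\le a\}$.

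For (a), choose $n,a$ with $\mathbb P_s(\tau=n,\,W_1^\circ\le a-c)>0$ and use (3.1).

For (b), suppose that $A=\{s:\mathbb E_s\Gamma(x)=\infty\}$ has $\pi(A)>0$ for some $x\in\mathbb N$. By Harris recurrence, $\mathbb P(M_n\in A,\max_{k\le n}S_k\le a)>0$ for some $n,a$. Then $\mathbb E\Gamma(x+a)=\infty$. ∎

The second lemma compares cycles with excursions from an anchor.

**Lemma 6.2.** *In the construction of Proposition 3.3, for every $p>0$ there is $K_p<\infty$ such that, for all measurable $\phi\ge0$,*
$$\mathbb E\Big(\sum_{j\le\kappa}\phi(e_j)\Big)^p\le K_p\,\mathbb E\phi(e_1)^p .$$

*Proof.* For $p\le1$ use subadditivity and (3.4). Let $p>1$. Let $Q(s,A)$ be the probability that a trial made in state $s$ fails and the next trial is made in a state of $A$. The state at the $l$th trial of the first cycle has the defective law $\nu Q^{l-1}$.

By (3.4), $G:=\sum_{l\ge0}Q^l$ satisfies $\nu G\le(\mathbb E\kappa)\nu$. Hence $\nu G^r\le(\mathbb E\kappa)^r\nu$ for $r\in\mathbb N$. Since $G^r=\sum_l\binom{l+r-1}{r-1}Q^l$, we get $\nu Q^{l-1}\lesssim l^{1-r}\nu$.

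Between the $l$th trial and the next trial, or $\tau$ in case of success, there are at most $m$ excursions. Their contribution to the sum therefore has $L^p$-norm $\lesssim l^{(1-r)/p}\,m\,\|\phi(e_1)\|_p$. Take $r>p+1$, sum over $l$, and add the term $\phi(e_1)$. ∎

## 7 The embedded walk

We compare $W_n$ with the ordinary random walk
$$V_n:=\zeta_1+\dots+\zeta_n,\qquad\zeta_k:=\tilde Y_k^++c+1 .$$
It is $(\mathcal G_n)$-adapted and satisfies $V_n\ge n\vee W_n$.

In this section, $p\ge1$ is such that $\mathbb E\tau^p<\infty$, and $q\le p$ is real. Since $\tau_n\ge n$, Jensen's inequality gives
$$(\tau_n/n)^q\le n^{-1}\sum_{i\le n}\chi_i^p.\tag{7.1}$$
The letter $\delta$ denotes a small positive constant that may change from line to line.

**Lemma 7.1.** *Let $\mathbb P(Y>0)>0$. For $n\ge1$ and $y>0$,*
$$\mathbb P(V_n\ge y)\lesssim\frac n{J(y)},\qquad\mathbb E[\tau_n^q;V_n\le y]\lesssim n^qe^{-\delta n/J(y)}.\tag{7.2}$$
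*For fixed $r\ge0$, $a>0$ and $d\in\mathbb R$,*
$$1+\sum_{n\ge1}n^r\,\mathbb P(aV_n+d<y)\asymp J(y)^{1+r},\qquad y\in\mathbb R.\tag{7.3}$$

*Proof.* As $Y^+\le\zeta\le Y^++2c+1$, we have $\mathbb E(\zeta\wedge y)/y\asymp1/J(y)$. Markov's inequality for $\sum_{k\le n}(\zeta_k\wedge y)$ gives the first bound.

From $1-e^{-u}\ge(u\wedge1)/2$ we get $\mathbb P(V_n\le y)\le e\,(\mathbb Ee^{-\zeta/y})^n\le e^{1-\delta n/J(y)}$. The second bound follows from (7.1) and $\mathbb E[\chi_i^p;V_n\le y]\le\mathbb E\tau^p\,\mathbb P(V_{n-1}\le y)$.

The two bounds, with $q=0$, yield (7.3). ∎

The next lemma is our main upper estimate. Its proof combines truncation in the manner of Fuk and Nagaev [6] with conditioning on the largest downward jump. This keeps track of the length of the cycle that contains the jump.

**Lemma 7.2.** *Assume (E$_0$). There is $\varepsilon\in(0,1)$ such that the iid variables $\eta_k:=\tilde Y_k+b-\varepsilon-\varepsilon\zeta_k$ satisfy (E$_0$) and $J_\eta\asymp J$. With $U_n:=\eta_1+\dots+\eta_n$,*
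$$W_n-\varepsilon V_n=U_n+\varepsilon n+B_n.\tag{7.4}$$
*For fixed $a\in\mathbb R$, the events $A_n:=\{W_l\le\varepsilon V_l+a\text{ for some }n/2\le l\le n\}$ satisfy*
$$\mathbb E[\tau_n^q;A_n]\lesssim n\,\mathbb E\big[(n+\tau)^qe^{-\delta n/J(Y^-)}\big],\qquad n\ge1.\tag{7.5}$$

*Proof.* The variable $\eta$ differs from $(1-\varepsilon)Y^+-Y^-$ by a bounded amount. If $\mathbb EY^+<\infty$, then $\mathbb E\eta=\mathbb EY-\varepsilon(1+\mathbb E\zeta)>0$ for small $\varepsilon$. Remark 2.3 gives the first claim, and (7.4) is immediate.

For (7.5) we may take $n\ge6$. By (7.4), $A_n\subset A_n'\cup A_n''$, where
$$A_n':=\{\varepsilon l+B_l\le a\text{ for some }n/2\le l\le n\},\qquad A_n'':=\{U_l\le0\text{ for some }n/2\le l\le n\}.$$

*Step 1.* Deleting the summands with $|k-i|\le1$ changes $B_l$ by at most $6c$ and makes it independent of $\chi_i$. By (3.2), $\mathbb E[\chi_i^p;A_n']\lesssim e^{-\delta n}$. By (7.1), $\mathbb E[\tau_n^q;A_n']\lesssim n^qe^{-\delta n}$. Since $J\ge1$, this is bounded by a multiple of the right side of (7.5).

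*Step 2.* We claim that there is $y_0>0$ with
$$\psi(y):=1-\mathbb Ee^{-(\eta\vee(-y))/y}\ge\delta/J(y),\qquad y\ge y_0 .$$
If $\mathbb E\eta^+<\infty$, then $y\psi(y)\to\mathbb E\eta>0$ by dominated convergence, and $J(y)\sim y/\mathbb EY^+$. If $\mathbb E\eta^+=\infty$, use
$$y\psi(y)\ge\tfrac12\mathbb E(\eta^+\wedge y)-2\,\mathbb E(\eta^-\wedge y).$$
The last term is negligible, because $(\eta^-\wedge y)/\mathbb E(\eta^+\wedge y)$ tends to 0 and is dominated by $J_\eta(\eta^-)$. This proves the claim.

Put $U_l^y:=\sum_{k\le l}\eta_k\vee(-y)$. For $y\ge y_0$, the sequence $e^{-U_l^y/y}$ is a supermartingale. The maximal inequality gives
$$\mathbb P(U_l^y\le2y\text{ for some }l\ge r)\le e^{2-\delta r/J(y)}.\tag{7.6}$$

*Step 3.* Let $y_j:=\eta_j^-\vee y_0$ and
$$A_{n,j}:=\Big\{\sum_{k\le l,\,k\ne j}\eta_k\vee(-y_j)\le y_j\text{ for some }n/2\le l\le n\Big\}.$$
Choosing $j\le n$ with $y_j$ maximal shows that $A_n''\subset\bigcup_{j\le n}A_{n,j}$. Deleting one more summand, with index $i\ne j$, raises the sum by at most $y_j$. So (7.6) yields
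$$\mathbb P(A_{n,j}\mid\xi_i,\xi_j)\lesssim e^{-\delta n/J(y_j)} .$$
As in (7.1), treating $q\le0$ and $q>0$ separately,
$$\tau_n^q\lesssim(n+\chi_j)^q\,\frac1{n-1}\sum_{i\le n,\,i\ne j}\chi_i^p .$$
Therefore $\mathbb E[\tau_n^q;A_{n,j}]\lesssim\mathbb E[(n+\chi_j)^qe^{-\delta n/J(y_j)}]$. Use $J(y_j)\asymp J(Y_j^-)$ and sum over $j$. ∎

**Corollary 7.3.** *Assume (E$_0$), $\alpha\ge0$ and $\mathbb E\tau^\alpha<\infty$. For each $a\in\mathbb R$, the index $R_a:=\sup\{n\ge0:W_n\le\varepsilon V_n+a\}$ is a.s. finite, and:*

(a) *(E$_\alpha$) implies $\mathbb ER_a^\alpha<\infty$.*

(b) *(E$_\alpha$) and $\mathbb E\tau^\alpha J(Y^-)<\infty$ imply $\mathbb E\tau_{R_a}^\alpha<\infty$.*

(c) *(5.1) implies $\sum_{n\ge1}\mathbb E[\tau_n^{\alpha-1};W_n\le\varepsilon V_n+a]<\infty$.*

*Proof.* For $u\ge1$ and $r\ge0$, the sum of $n^{1+r}e^{-\delta n/u}$ over $n=2,4,8,\dots$ is $\lesssim u^{1+r}$. Summing (7.5) with $q=0$ over these $n$ gives $R_a<\infty$ by the Borel–Cantelli lemma. If $n/2\le R_a\le n$, then $A_n$ occurs. Summing $n^\alpha\mathbb P(A_n)$ and $\mathbb E[\tau_n^\alpha;A_n]$ over the same $n$ therefore gives (a) and (b).

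For (c), take $q=\alpha-1$ and use $\sum_{n\ge1}n(n+t)^{\alpha-1}e^{-\delta n/u}\lesssim u^2(t+u)^{\alpha-1}$ for $t,u\ge1$. ∎

Next we extend Spitzer's criterion to $W_n$. When $\mathbb EY=0$, the perturbation $B_n$ cannot be absorbed in a drift. We show instead that convergence of the series forces $W_n$ to grow faster than $\sqrt n$.

**Lemma 7.4.** *If the MRW is nontrivial and $\sum_nn^{-1}\mathbb P(W_n\le x)<\infty$ for some $x\le0$, then (E$_0$) holds.*

*Proof.* Let $I_j:=\{3^j,\dots,3^{j+1}\}$ and $p_j:=\max_{n\in I_j}\mathbb P(W_n\le2x)$ for $j\ge1$. By stationarity, $\mathbb P(W_n\le2x)\le\mathbb P(W_k\le x)+\mathbb P(W_{n-k}\le x)$. Averaging over $n/3\le k\le2n/3$ gives
$$p_j\lesssim\sum_{k=3^{j-1}}^{3^{j+1}}k^{-1}\mathbb P(W_k\le x),$$
so $\sum_jp_j<\infty$.

Put $u_j(t):=\max_{n\in I_j}\mathbb P(W_n^\circ\le t)$ and $d:=3c-2x$. Every $n\in I_{j+1}$ is a sum $n_1+n_2+n_3$ with $n_i\in I_j$. By (3.1), $W_n^\circ\ge\Delta_1+\Delta_2+\Delta_3-2c$, where the $\Delta_i$ are independent and distributed as $W_{n_i}^\circ$. If all three exceed $2x-c$ and two of them exceed $t$, then $W_n^\circ>2t-d$. Hence
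$$u_{j+1}(2t-d)\le3p_j+3u_j(t)^2.\tag{7.7}$$

By Proposition 4.1 and $p_j\to0$, we have $u_j(d+1)\to0$. Choose $j_0$ with $u_{j_0}(d+1)\le1/6$ and $p_j\le1/36$ for $j\ge j_0$. Put $t_j:=d+2^{j-j_0}$ and $v_j:=u_j(t_j)$. By (7.7) and induction, $v_j\le1/6$ and $v_{j+1}\le3p_j+v_j/2$ for $j\ge j_0$. Thus $\sum_jv_j<\infty$.

For $n\in I_j$ with $j\ge j_0$, (3.2) gives
$$\mathbb P(W_n-B_n\le0)\le v_j+\mathbb P(B_n>t_j-c)\le v_j+4\exp\big(-\gamma4^{j-j_0}/3^{j+1}\big).$$
So $\sum_nn^{-1}\mathbb P(W_n-B_n\le0)<\infty$. But $W_n-B_n$ is an ordinary random walk with increments $\tilde Y_k+b$. By Theorem 2.1, $\tilde Y+b$ satisfies (E$_0$). It differs from $Y$ by a bounded centered variable. Hence $Y$ satisfies (P), and then (E$_0$) by Remark 2.3. ∎

Our lower bounds come from a last-occurrence argument. A related one is used for $\rho$ in [1, Sect. 8.3].

**Lemma 7.5.** *Let $S_n\to\infty$ $\mathbb P$-a.s., $a\ge1$, $d\ge0$ and $H_n:=\{\tilde D_n>aV_{n-1}+d\}$. There is $n_0$ such that, for all $\mathcal G_n$-measurable $z_n\ge0$,*
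$$\sum_{n\ge n_0}\mathbb E[z_n;H_n]\le2\,\mathbb E\sup_n z_n\mathbf 1_{H_n}.$$

*Proof.* We have $\Delta:=\sup_k(\tilde D_k-V_{k-1})\le c-\min_{i\ge0}S_i<\infty$ a.s. For $k>n$, the event $H_k$ implies $\tilde D_k-(V_{k-1}-V_n)>n$. So
$$\mathbb P\Big(\bigcup_{k>n}H_k\,\Big|\,\mathcal G_n\Big)\le\mathbb P(\Delta>n)\le\frac12$$
for all $n$ beyond some $n_0$. The claim follows because the events $H_n\setminus\bigcup_{k>n}H_k$ are disjoint. ∎

## 8 Proofs of the main results

By Lemma 6.1 we may work under $\mathbb P$, and we may assume $x\le0$ when proving necessity. Whenever (E$_0$) holds, $\varepsilon$ and $U_n$ are as in Lemma 7.2, and
$$O_n:=\{W_n^\circ\le\varepsilon V_n+x+2c\}\in\mathcal G_n .$$
On $O_n$ we have $W_n\le\varepsilon V_n+x+3c$. Off $O_n$ we have $W_n-x>\varepsilon V_n+c$.

### 8.1 Proof of Theorem 5.1

By (3.1), $\mathbb P_s(S_n\to\infty)=\mathbb P(S_n\to\infty)$ for every $s$.

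"(a)⇒(b)". Clearly $\mathbb P(Y>0)>0$. Lemma 7.5 with $z_n=1$, $a=1$, $d=0$ gives $\sum_n\mathbb P(V_n<\tilde D_{n+1})<\infty$. Thus $\mathbb EJ(D)<\infty$ by (7.3).

If $\mathbb EY^+<\infty$, then $J(y)\ge y/\mathbb EY^+$, so $\mathbb EY^-\le\mathbb ED<\infty$. By Kesten [7], partial sums $W_n$ of a stationary sequence satisfy $\liminf W_n/n>0$ a.s. on $\{W_n\to\infty\}$. Hence $\mathbb EY>0$.

"(b)⇒(a)". Condition (E$_0$) holds because $Y^-\le D$. So $W_n>\varepsilon V_n$ eventually, by Corollary 7.3. By (7.3) and the Borel–Cantelli lemma, $\tilde D_{n+1}\le\varepsilon V_n/2$ eventually. Thus $\min_{\tau_n\le k\le\tau_{n+1}}S_k=W_n-D_{n+1}\to\infty$.

"(b)⇒(d)". Apply the following bound with $u=J(D)$:
$$\sum_{k\le\tau}\log\Big(1+\frac uk\Big)\le\int_0^\tau\log\Big(1+\frac ut\Big)dt=\tau\log\Big(1+\frac u\tau\Big)+u\log\Big(1+\frac\tau u\Big)\le u+\tau.\tag{8.1}$$

"(c)⇔(d)". This is the case $\alpha=0$ of Theorem 5.3, proved next. Indeed $\Phi_0(k,u)=\log(1+u/k)$, and (5.1) with $\alpha=0$ follows from (E$_0$).

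"(d)⇒(e)". The index $\varsigma:=\inf\{n\ge1:W_n^\circ>x\}$ is a $(\mathcal G_n)$-stopping time. So $\mathbb E\sigma^>(x)\le\mathbb E\tau_\varsigma=\mathbb E\tau\,\mathbb E\varsigma$.

Let $0=\sigma_0<\sigma_1<\dots$ be the strictly ascending ladder epochs of $(U_n)$. If $j\ge1$ and $\varsigma>\sigma_j=l$, then $\varepsilon l+B_l\le x+c$ by (7.4). Since $\sigma_{j+1}-\sigma_j$ is independent of $\mathcal G_{\sigma_j}$,
$$\mathbb E\varsigma\le\mathbb E\sigma_1\sum_{j\ge0}\mathbb P(\varsigma>\sigma_j)\le\mathbb E\sigma_1\Big(1+\sum_{l\ge1}\mathbb P(\varepsilon l+B_l\le x+c)\Big).$$
This is finite by Theorem 2.1 and (3.2). ∎

### 8.2 Proof of Theorem 5.3

Write
$$\Sigma:=\sum_{n\ge1}n^{\alpha-1}\mathbb P(S_n\le x)=\sum_{n\ge0}\mathbb E\sum_{k=1}^{\chi_{n+1}}(\tau_n+k)^{\alpha-1}\mathbf 1_{\{W_n+S_{n+1,k}\le x\}}.\tag{8.2}$$
Conditions (5.1) and (5.2) are unchanged when the cycle is frozen. For (5.2) this uses Lemma 10.1.

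*Sufficiency.* The term $n=0$ is at most $\mathbb E\tau^{\alpha\vee1}$. For $n\ge1$ we have $\sum_{k\le\chi_{n+1}}(\tau_n+k)^{\alpha-1}\lesssim\tau_n^{\alpha-1}\chi_{n+1}^{\alpha\vee1}$, and $\chi_{n+1}$ is independent of $\mathcal G_n$. So the events $O_n$ contribute a finite amount, by Corollary 7.3(c).

Off $O_n$, the indicator in (8.2) requires $\varepsilon V_n<\tilde S_{n+1,k}^-$. By (7.2) and Lemma 10.1,
$$\sum_{n\ge1}\mathbb E[(\tau_n+k)^{\alpha-1};\varepsilon V_n<y]\lesssim\sum_{n\ge1}(n+k)^{\alpha-1}e^{-\delta n/J(y)}\lesssim\Phi_\alpha(k,J(y)).$$
Conditioning on $\xi_{n+1}$, we see that the remaining part of (8.2) is finite by (5.2).

*Necessity.* Let $\Sigma<\infty$ with $x\le0$. Then
$$\sum_{n\ge1}\mathbb E[\tau_n^{\alpha-1};W_n\le x]<\infty.\tag{8.3}$$
We have
$$n^{-1}\mathbb P(W_n\le x)\le2\,\mathbb E\tau\;\mathbb E[\tau_n^{-1};W_n\le x]+n^{-1}\mathbb P(\tau_n>2n\mathbb E\tau).$$
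The right side is summable, by (8.3) and by Theorem 2.1 for the walk $2n\mathbb E\tau-\tau_n$. Lemma 7.4 gives (E$_0$).

To prove (5.2), let $y>c-x$ and $0\le n\le\delta J(y)$. By (7.2) and Markov's inequality, the event $\{V_n<y+x-c,\ \tau_n\le8n\mathbb E\tau\}$ has probability at least $1/2$. On this event $\tau_n+k\asymp n+k$, and $\tilde S_{n+1,k}=-y$ implies $W_n+S_{n+1,k}\le x$. So (8.2) and Lemma 10.1 give
$$\Sigma\gtrsim\mathbb E\sum_{k\le\tau}\Phi_\alpha(k,J(\tilde S_k^-))\mathbf 1_{\{\tilde S_k^->c-x\}} .$$
The omitted terms have total expectation $\lesssim\mathbb E\tau^{\alpha\vee1}<\infty$. This proves (5.2).

To prove (5.1), fix a large constant $r$ and write $J_k:=J(\tilde Y_k^-)$. For $j\le n$, let $G_{n,j}$ be the event that $J_j\ge rn$ and
$$\max_{k\le n,\,k\ne j}J_k<rn,\qquad V_n-\zeta_j<\tilde Y_j^-+x-c,\qquad\tau_n-\chi_j\le8n\mathbb E\tau .$$
Condition on $\xi_j$ with $J_j\ge rn$. If $r$ is large, each displayed requirement fails with probability at most $1/8$. For the first, the bound is $\mathbb EJ_1/r$. For the second use (7.2), and for the third Markov's inequality.

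The events $G_{n,1},\dots,G_{n,n}$ are disjoint. On $G_{n,j}$ we have $W_n\le x$ and $\tau_n\asymp n+\chi_j$. So (8.3) gives
$$\infty>\sum_nn\,\mathbb E[(n+\tau)^{\alpha-1};J_1\ge rn]\gtrsim\mathbb E\big[J_1^2(\tau+J_1)^{\alpha-1};J_1\ge2r\big].$$
The expectation over $\{J_1<2r\}$ is finite too, which proves (5.1). ∎

### 8.3 Proofs of Theorems 5.2 and 5.4

Let $(f,\mathbb M)$ be either $(\ell,\mathbb V^\alpha)$ or $(\lambda,\mathbb W^\alpha)$. Let $f_n$ be $f$ computed from the $n$th cycle. It is integer-valued, nonincreasing and at most $\chi_n$. Also $\tilde f_n(y+c)\le f_n(y)\le\tilde f_n(y-c)$. Put
$$F_f(x):=\sum_{n\ge1}f_n(W_{n-1}-x).$$

**Lemma 8.1.** *Let the MRW be positive divergent, $\alpha>0$ and $\mathbb E\tau^\alpha<\infty$.*

(a) *If $\mathbb EF_f(x)^\alpha<\infty$ for some $x\le0$, then $\int J\,d\mathbb M<\infty$.*

(b) *If (E$_\alpha$) holds and $\int J\,d\mathbb M<\infty$, then $\mathbb EF_f(x)^\alpha<\infty$ for all $x$.*

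*Proof.* For $y\ge c$, $\mathbb E\tilde f(y)^\alpha$ lies between $\mathbb M((y+c,\infty))$ and $\mathbb M((y-c,\infty))$. For all $y$ it is at most $\mathbb E\tau^\alpha$. As $V_n\ge n$, Fubini's theorem and (7.3) give, for $a>0$ and $d\in\mathbb R$,
$$\sum_n\mathbb E\tilde f_n(aV_{n-1}+d)^\alpha<\infty\iff\int J\,d\mathbb M<\infty.\tag{8.4}$$

(a) Apply Lemma 7.5 with $a=1$, $d=c-x$ and $z_n=\tilde f_n(V_{n-1}+d)^\alpha$. This variable vanishes off $H_n$ and is at most $F_f(x)^\alpha$. So the series in (8.4) converges.

(b) We have $F_f(x)\le F'+F''$, where
$$F':=\sum_{n\ge1}\chi_n\mathbf 1_{O_{n-1}},\qquad F'':=\sum_{n\ge1}\tilde f_n(\varepsilon V_{n-1}).$$
By Corollary 7.3(a), $\sum_n\mathbf 1_{O_n}\le1+R_{x+3c}$ has a finite moment of order $\alpha$. Since $\chi_n$ is independent of $\mathcal G_{n-1}$, Lemma 10.2 gives $\mathbb E(F')^\alpha<\infty$.

If $\alpha\le1$, then $\mathbb E(F'')^\alpha<\infty$ by subadditivity and (8.4). Let $\alpha>1$. By Lemma 10.2 and (8.4), it suffices to show that $G:=\sum_{n\ge0}h(V_n)$ has a moment of order $\alpha$, where $h(v):=\mathbb E\tilde f(\varepsilon v)$.

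As $\tilde f\le\tilde f^\alpha$, (8.4) gives $\mathbb EG<\infty$. For $n_1\le\dots\le n_r$, monotonicity gives $h(V_{n_i})\le h(V_{n_i}-V_{n_{i-1}})$. Expanding $G^r$ thus yields $\mathbb EG^r\le r!\,(\mathbb EG)^r<\infty$ for all $r\in\mathbb N$. ∎

*Proof of Theorem 5.4.* We have $F_\ell(x)\le N(x)\le F_\ell(x+1)$, and (P) holds by Theorem 5.1. By Lemma 8.1, it remains to derive (E$_\alpha$) from $\mathbb EN(x)^\alpha<\infty$.

The ordinary random walk $U_n':=\sum_{k\le n}(\tilde Y_k+c+|x|)$ satisfies $U_n'\ge W_n+|x|$ for $n\ge1$. So it tends to $\infty$, and $\#\{n\ge1:U_n'\le0\}\le N(x)$. Apply Theorem 2.2(a) and Remark 2.3. ∎

*Proof of Theorem 5.2.* Let $\mathbb E\rho(x)^\alpha<\infty$ with $x\le0$. Since $F_\lambda(x)\le\rho(x)$, Lemma 8.1(a) gives $\int J\,d\mathbb W^\alpha<\infty$. Next take $a=1$, $d=c-x$ and $z_n=n^\alpha$ in Lemma 7.5. On $H_n$ we have $\rho(x)\ge n$, so $\sum_nn^\alpha\mathbb P(H_n)<\infty$. By (7.3), $\mathbb EJ(D)^{1+\alpha}<\infty$.

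Conversely, assume both conditions and fix $x\in\mathbb R$. Then (E$_\alpha$) holds. As $\lambda(y)=\tau$ for $0\le y<Y^-$, we have $\mathbb W^\alpha((y,\infty))\ge\mathbb E[\tau^\alpha;Y^->y]$. Hence $\mathbb E\tau^\alpha J(Y^-)<\infty$.

Let $K:=\sup\{n\ge0:\lambda_{n+1}(W_n-x-1)>0\}$, which is a.s. finite. Then
$$\rho(x)\le\tau_K+F_\lambda(x+1),$$
and Lemma 8.1(b) handles the last term. Put $a:=x+1+c$. If $K>R_a$, then $\varepsilon V_K<\tilde D_{K+1}$. Therefore
$$\mathbb E\tau_K^\alpha\le\mathbb E\tau_{R_a}^\alpha+\sum_{n\ge1}\mathbb E[\tau_n^\alpha;\varepsilon V_n<\tilde D_{n+1}].$$
The first term is finite by Corollary 7.3(b). By (7.2), the sum is $\lesssim\mathbb EJ(D)^{1+\alpha}$. ∎

### 8.4 Proof of Theorem 5.5

For necessity, use Lemma 7.5 with $a=2$, $d=2c$ and $z_n=\tilde D_n^\alpha$. On $H_n$ we have $|\min_iS_i|\ge\tilde D_n/2$. Also $D\le|\min_iS_i|$, so $\mathbb E\tilde D^\alpha<\infty$. Now (7.3) gives $\mathbb ED^\alpha J(D)<\infty$.

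For sufficiency, (7.4) gives
$$\big|\min_iS_i\big|=\sup_{n\ge0}(D_{n+1}-W_n)\le c+\sup_{n\ge0}(\tilde D_{n+1}-\varepsilon V_n)+\sup_{n\ge0}(-U_n)+\sup_{n\ge0}(-\varepsilon n-B_n).$$
The $\alpha$-th moment of the first supremum on the right is at most $\sum_n\mathbb E[\tilde D_{n+1}^\alpha;\varepsilon V_n<\tilde D_{n+1}]$, which is finite by (7.3). For the second use Theorem 2.2(b), and for the third (3.2). ∎

### 8.5 Proof of Corollary 5.6

(i) For $t,u,k\ge1$,
$$t^{1+\alpha}+u^2(t+u)^{\alpha-1}\asymp t^{1+\alpha}+u^{1+\alpha},\qquad k^\alpha+\Phi_\alpha(k,u)\asymp k^\alpha+u^\alpha .$$
So (5.1) becomes $\mathbb EJ(Y^-)^{1+\alpha}<\infty$. Condition (5.2) becomes $\mathbb E\sum_{k\le\tau}J(S_k^-)^\alpha<\infty$, which is equivalent to $\int J^\alpha d\mathbb V^1<\infty$.

(ii) We have $\int J\,d\mathbb W^\alpha\le\mathbb E\tau^\alpha J(D)$. So (a)⇔(b) by Hölder's inequality and Theorem 5.2.

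Under (a) we have shown $\mathbb E\rho(0)^\alpha<\infty$. From $\sigma_{\min}\circ\theta_n\le\tau_{n+1}+\rho(0)\circ\theta_{\tau_{n+1}}$ we get $\mathbb E\,\mathbb E_{M_n}\sigma_{\min}^\alpha<\infty$ for all $n$. This gives (c) for almost all $s$.

For each $s$, (c) implies (d) with $x$ large, since $\sigma\le\sigma_{\min}$ on $\{\sigma<\infty\}$.

Assume (d) for one $s$, and put $p_0:=\mathbb P_s(\sigma=\infty)$. On the event $\{\sigma>\tau_n-m,\ V_n+c+x<\tilde D_{n+1}\}$ we have $\tau_{n-1}<\sigma\le\tau_{n+1}$. Hence at most two of these events occur, and the $n$th implies $n\le\sigma<\infty$. By (7.2), for large $y$ and $1\le n\le\delta J(y)$,
$$\mathbb P_s(\sigma>\tau_n-m,\ V_n+c+x<y)\ge p_0-\mathbb P_s(\zeta_1+c+x\ge y/2)-\mathbb P(V_{n-1}\ge y/2)\ge p_0/2 .$$
By (3.1), $\mathbb E_s[\sigma^\alpha;\sigma<\infty]\gtrsim\mathbb E[J(\tilde D)^{1+\alpha};\tilde D\ge y_1]$ for some $y_1$. This gives (a). ∎

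### 8.6 Proof of Theorem 5.7

Build $\tau=T_\kappa$ from $C$ as in Proposition 3.3. A label $C$ marks quantities formed with excursions in place of cycles. We show that each criterion holds for $\tau$ iff it holds for $T$. By Lemma 6.2 and $T\le\tau$, the two times have the same finite moments.

We have $Y^\pm\le\sum_{j\le\kappa}(Y_j^C)^\pm$. With probability $\beta$, independently of $e_1$, the first trial succeeds, and then $|Y-Y_1^C|\le c$. Together with (3.4), this shows that $\mathbb EY^\pm<\infty$ iff $\mathbb E(Y^C)^\pm<\infty$. In the integrable case, $\mathbb EY=\mathbb E\kappa\,\mathbb EY^C$. So (P) holds for both variables or for neither. Every criterion includes (P) or presupposes positive divergence, so we may assume (P).

The same two facts give $\mathbb E(Y^+\wedge y)\asymp\mathbb E((Y^C)^+\wedge y)$, that is, $J\asymp J_C$.

Put $H:=\sum_{j\le\kappa}(Y_j^C)^-$. By subadditivity of $J$ and Lemma 6.2, for $p\ge1$,
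$$\mathbb EJ((Y^C)^-)^p\lesssim\mathbb EJ(Y^-)^p\le\mathbb EJ(H)^p\lesssim\mathbb EJ((Y^C)^-)^p.\tag{8.5}$$
Next, $D_1^C\le D\le\sum_{j\le\kappa}D_j^C$. So $\mathbb E\psi(D)^p\asymp\mathbb E\psi(D^C)^p$ for every nondecreasing subadditive $\psi\ge0$. Take $\psi=J$ and $\psi(y)=(y^\alpha J(y))^{1/(1+\alpha)}$; the latter is subadditive because $\psi(y)/y$ is nonincreasing. This settles all conditions that involve only $Y$ and $D$.

The three remaining conditions pass from $\tau$ to $T$ because $T\le\tau$. For the converse, note that $S_k^-\le H+(S_k-S_{T_{j-1}})^-$ if $T_{j-1}<k\le T_j$ and $j\le\kappa$. By (3.4) and (8.1),
$$\mathbb E\sum_{k\le\tau}\log\Big(1+\frac{J(S_k^-)}k\Big)\le\mathbb E(\tau+J(H))+\mathbb E\kappa\;\mathbb E\sum_{k\le T}\log\Big(1+\frac{J(S_k^-)}k\Big).$$
Similarly,
$$\mathbb E\sum_{k\le\tau}J(S_k^-)^\alpha\lesssim\mathbb E\tau J(H)^\alpha+\mathbb E\sum_{k\le T}J(S_k^-)^\alpha .$$
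Finally, $\ell(2y)\le\tau\mathbf 1_{\{H>y\}}+\sum_{j\le\kappa}\ell_j^C(y)$ for $y\ge0$, so Lemma 6.2 gives
$$\int J\,d\mathbb V^\alpha\lesssim\mathbb E\tau^\alpha J(H)+\int J\,d\mathbb V_C^\alpha .$$
By (8.5), the term containing $H$ in the first bound is finite under (E$_0$). In the other two bounds it is finite under (E$_\alpha$) and $\mathbb E\tau^{1+\alpha}<\infty$, by Hölder's inequality. ∎

## 9 Counterexamples

The first three examples use the flower chains of [1, Ex. 11.1]. From a central state $o$, the chain draws a label $\Gamma\in\mathbb N$ and runs through a deterministic loop of length $\tau=\tau(o)$, with increments determined by $\Gamma$. It suffices to describe one cycle.

### 9.1 The condition on $\mathbb W^\alpha$ is not redundant

Let $\alpha>0$, $r>1$ and $\mathbb P(\Gamma>t)\asymp t^{-1-r\alpha}$ for $t\ge1$. Put $\tau=\lceil\Gamma^r\rceil+1$, $S_k=-\Gamma$ for $1\le k<\tau$, and $S_\tau=1$. Given $p$ with $\alpha\vee1\le p<1+\alpha$, we have $\mathbb E\tau^p<\infty$ if $r$ is close to 1.

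Here $J(y)=y\vee1$, so $\mathbb EJ(D)^{1+\alpha}<\infty$. But $\int J\,d\mathbb W^\alpha\asymp\mathbb E\Gamma^{1+r\alpha}=\infty$, and so $\mathbb E_o\rho(0)^\alpha=\infty$. Thus the criterion of [1, Thm. 6.3] fails as soon as the moment assumed on $\tau$ is lowered.

### 9.2 $\Sigma_\alpha$ may converge while the embedded series diverges

Let $0<\alpha<1<r<1+\alpha$ and $\mathbb P(\Gamma>t)\asymp t^{-1-\alpha}$ for $t\ge1$. Put $\tau=\lceil\Gamma^r\rceil+1$, $S_k=0$ for $k<\tau$, and $S_\tau=1+\mathbb E\Gamma-\Gamma$. Then $\mathbb E\tau<\infty$, $\mathbb EY=1$ and $J(y)\asymp1+y$ for $y\ge0$.

The expectation in (5.1) is $\lesssim\mathbb E\Gamma^{2-r(1-\alpha)}<\infty$. The one in (5.2) is $\lesssim\mathbb E(\tau+\Gamma)<\infty$. So $\Sigma_\alpha(o,x)<\infty$ for all $x$. Yet (E$_\alpha$) fails, and hence $\sum_nn^{\alpha-1}\mathbb P(W_n\le0)=\infty$ by [8, Thm. 2.1]. By Corollary 5.6, this cannot happen under the assumption of [1].

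### 9.3 For $\alpha>1$, the hypothesis $\mathbb E\tau^\alpha<\infty$ cannot be weakened

Let $\tau\ge2$ have any law with $\mathbb E\tau<\infty=\mathbb E\tau^\alpha$, and let $S_k=1$ for $1\le k\le\tau$. Then $\mathbb E_o\rho(x)^\alpha$, $\mathbb E_oN(x)^\alpha$ and $\Sigma_\alpha(o,x)$ vanish for $x=0$ and are infinite for $x=1$. So no criterion independent of $x$ can hold.

### 9.4 A small set cannot replace an anchor

Let the $M_n$ be iid, let $g\ge0$ satisfy $\int g\,d\pi=\infty$, and put $X_n=1+g(M_n)-g(M_{n-1})$. Then $\mathcal S$ is a small set and $S_n\ge n-g(M_0)\to\infty$. Under $\mathbb P_\pi$, however, $X_1-1$ is symmetric and not integrable. By Theorem 2.1 and Remark 2.3, $X_1$ violates (E$_0$). So the conclusion of Theorem 5.7 is false for $C=\mathcal S$.

## 10 Appendix

**Lemma 10.1.** *Let $\alpha\ge0$ and $\delta>0$. For $k,u,r\ge1$ we have $\Phi_\alpha(k,ru)\le r^{\alpha\vee1}\Phi_\alpha(k,u)$ and*
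$$\sum_{0\le n\le\delta u}(n+k)^{\alpha-1}\asymp\Phi_\alpha(k,u),\qquad\sum_{n\ge0}(n+k)^{\alpha-1}e^{-\delta n/u}\lesssim\Phi_\alpha(k,u).$$

*Proof.* The first claim follows from $\Phi_\alpha(k,ru)=r\int_0^u(k+rv)^{\alpha-1}dv$. The first sum is of order $\Phi_\alpha(k,\lfloor\delta u\rfloor+1)$, and $\lfloor\delta u\rfloor+1\asymp u$. Grouping the second sum into blocks $(j-1)u\le n<ju$ bounds it by a multiple of $\sum_{j\ge1}e^{-\delta j}\Phi_\alpha(k,(j+1)u)$. Now use the first claim. ∎

The following inequalities are classical, see Burkholder [4] and, for independent summands, Rosenthal [16]. We include the short proof.

**Lemma 10.2.** *Let $z_n\ge0$ be $\mathcal G_n$-measurable, $F:=\sum_{n\ge1}z_n$ and $G:=\sum_{n\ge1}\mathbb E(z_n\mid\mathcal G_{n-1})$. Then $\mathbb EF^\alpha\le2\,\mathbb EG^\alpha$ for $0<\alpha\le1$, and $\mathbb EF^\alpha\lesssim\mathbb EG^\alpha+\sum_n\mathbb Ez_n^\alpha$ for $\alpha>1$.*

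*Proof.* The case $\alpha=1$ is trivial. Stopping just before the partial sums of $G$ exceed $t$ gives
$$\mathbb E(F\wedge t)\le\mathbb E(G\wedge t)+t\,\mathbb P(G>t)\le2\,\mathbb E(G\wedge t).$$
For $\alpha<1$, integrate this against $t^{\alpha-2}dt$.

For $\alpha>1$, assume the right side is finite. The partial sums of $F$ satisfy $F_n^\alpha-F_{n-1}^\alpha\lesssim F_{n-1}^{\alpha-1}z_n+z_n^\alpha$. Hence $\mathbb EF_n^\alpha\lesssim\mathbb E(F_n^{\alpha-1}G)+\sum_k\mathbb Ez_k^\alpha$. Apply Young's inequality and let $n\to\infty$. ∎
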